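\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Mbar}{\overline{\mathcal{M}}_{g,m}}
\newcommand{\olog}{\omega^{\mathrm{log}}}
\newcommand{\Qp}{\mathfrak{Q}^{\delta^+}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\title[Properness for $\delta$-stable quasi-maps]{Properness of the moduli of $\delta$-stable quasi-maps via intersection numbers on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

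\begin{document}

\begin{abstract}
In their approach to the Landau-Ginzburg/Calabi-Yau correspondence, Choi and Kiem showed that $\delta$-stable quasi-maps form a proper Deligne-Mumford stack. We give a short proof of this theorem which uses neither geometric invariant theory nor a moduli space of stable pairs. A twist by the log canonical bundle reduces the problem to degenerations of smooth curves. The stable limit is then found by maximizing a quadratic function of effective vertical divisors on a regular surface.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

\subsection{The theorem of Choi and Kiem}
Witten's work \cite{Wit} of 1993 led to the prediction that the Gromov-Witten theory of the quintic 3-fold and the Landau-Ginzburg theory of its equation are two phases of a single theory. In order to join the two phases by wall crossings, Choi and Kiem \cite{CK} introduced stability conditions which depend on a real number $\delta$.

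Their objects are quasi-maps $(C,L,x)$, where $C$ is an $m$-pointed nodal curve of genus $g$, $L$ is a line bundle of degree $d$, and $0\ne x\in H^0(L)^{\oplus n}$. Unlike for stable quotients \cite{MOP}, $x$ may vanish on entire components. Let $\fQ$ be the stack of quasi-maps and $\fQ^\delta$ its $\delta$-semistable locus. One calls $\delta$ general if semistability and stability coincide (see Definition \ref{def-CK}). The moduli theory of \cite{CK} rests on the following result, used with $n=5$ on the Calabi-Yau side and with $n=1$ on the Landau-Ginzburg side.

\begin{theo}[{\cite[Theorem 5.10]{CK}}]\label{main}
Let $2g-2+m>0$, and let $\delta>0$ be general with $d+\delta\ge g-1$. Then $\fQ^\delta$ is open in $\fQ$, and it is a Deligne-Mumford stack which is of finite type, separated and proper over $\CC$. It carries a perfect obstruction theory, and hence a virtual fundamental class.
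\end{theo}

The proof in \cite{CK} starts from a relative moduli scheme of semistable pairs, built by geometric invariant theory (GIT). Limits are taken in this scheme, where they are only torsion-free sheaves. They are turned into line bundles by normalizing the family of curves, blowing up and gluing again. The generic fiber is allowed to be singular, because smooth curves need not be dense in $\fQ^\delta$. Finiteness of automorphism groups is a separate computation with torus weights. This suggests a question.

\medskip
{\it Can the stable limit be written down directly, as a line bundle?}
\medskip

We show that it can. The argument has three parts.
\begin{enumerate}
\item Tensoring with a power of $\olog_C$ preserves stability. Locally over $\Mbar$, it embeds the moduli stack as a closed substack of the moduli stack in large degree.
\item In large degree $H^1(L)=0$, so smooth curves are dense. The valuative criteria can therefore be tested on a regular surface $X$ over a discrete valuation ring.
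\item On $X$ the candidates for the limit are the twists $L(Z)$ of one line bundle by effective vertical divisors $Z$. The stable one is given by the smallest $Z$ which maximizes
\[
q(Z)=\tfrac12 Z^2+\bigl(L-\tfrac12\omega-\mu\,\olog\bigr)\cdot Z,\qquad \mu=\frac{d-g+1+\delta}{2g-2+m}.
\]
\end{enumerate}
Finiteness of automorphism groups then follows from separatedness. A general $\delta$ need not remain general when the degree is raised. We therefore work with a condition, called $\delta^+$-stability, which lies between stability and semistability, and we prove properness for it with no genericity assumption (Theorem \ref{thm-plus}).

\subsection{Earlier work}
The ingredients have well-known ancestors. Ciocan-Fontanine and Kim \cite[Section 2]{CFK} use a twist as in (1) to embed quasi-map spaces in smooth stacks, in order to describe virtual classes. Improving a limit by modifications along the central fiber is Langton's method \cite{Lan}. Esteves \cite{Est} applied it to compactified Jacobians, and his quasistability is the model for the way we break ties. The role of the quadratic form of the dual graph in the stability of line bundles goes back to Oda and Seshadri \cite{OS}. The closest relative of (3) known to us is the description by Baker and Shokrieh \cite{BS} of reduced divisors on graphs as minimizers of an energy. Our uniqueness argument is the usual maximum principle of that subject (see \cite{BN}). The splitting of pair stability into two inequalities with a parameter $\mu$ follows Bradlow \cite{Bra}.

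The passage from sheaves to line bundles in \cite{CK} could also be made with the comparison theorems of Esteves and Pacini \cite{EP}, but that route still needs a proper moduli space of pairs. Here we assume no properness theorem for stable pairs, compactified Jacobians or quasi-maps, and no result of \cite{CK}.

\subsection{Outline of the paper}
Section \ref{sec2} lists the standard facts that we quote. In Section \ref{sec3} we express stability by inequalities on subcurves and carry out (3). In Section \ref{sec4} we carry out (2) and (1), which proves Theorem \ref{main}, and we deduce the properness statement needed for cosection localization.

\section{Nodal curves and the stack of quasi-maps}\label{sec2}

In this section we fix notation and state the known results that we use. We work over $\CC$, and individual curves may be defined over any algebraically closed extension of $\CC$. Fix integers $g,m,d\ge0$ and $n\ge1$ with
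\[ r:=2g-2+m>0. \]

\begin{defi}
A \emph{prestable} curve is a connected projective nodal curve $C$ of genus $g$ with $m$ distinct smooth marked points $q_i$. We put $\olog_C=\omega_C(\sum q_i)$ and call $C$ \emph{semistable} if $\olog_C$ is nef, and \emph{stable} if it is ample. A component of a semistable curve is \emph{exceptional} if $\olog_C$ has degree zero on it. Such a component is a $\PP^1$ containing either two nodes (a \emph{bridge}) or one node and one marked point (a \emph{tail}).
\end{defi}

\begin{defi}
A \emph{quasi-map} of degree $d$ consists of a prestable curve $C$, a line bundle $L$ of degree $d$ on $C$, and a nonzero map $x:\cO_C^{\oplus n}\to L$.
\end{defi}

Prestable curves form a smooth algebraic stack $\fM_{g,m}$, in which the smooth curves are open and dense. The stack $\fP$ of prestable curves with a line bundle of degree $d$ is smooth over $\fM_{g,m}$ and has dimension $4g-4+m$. Its diagonal is separated and quasi-compact, and the locus with a given dual graph and multidegree is of finite type. We write $\fQ=\fQ_d$ for the stack of quasi-maps.

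\begin{theo}[{\cite[Propositions 2.2 and 2.5]{CL}}]\label{thm-CL}
Let $\pi:\cC\to\mathfrak A$ be a family of nodal curves over an algebraic stack, and $\mathcal V$ a vector bundle on $\cC$. The stack of sections of $\mathcal V$ on the fibers of $\pi$ is $\mathrm{Spec}_{\mathfrak A}\,\mathrm{Sym}\,R^1\pi_*(\mathcal V^\vee\otimes\omega_\pi)$. It has a perfect obstruction theory relative to $\mathfrak A$, given by the pull-back of $R\pi_*\mathcal V$.
\end{theo}

Thus $\fQ$ is open in an affine cone of finite type over $\fP$, and this cone is a vector bundle over the locus $H^1(L)=0$. As $\fP$ is smooth, an open separated Deligne-Mumford substack of finite type in $\fQ$ inherits a perfect obstruction theory, and it has a virtual class of dimension $4g-4+m+n(d-g+1)$ by \cite{BF}. So the last sentence of Theorem \ref{main} follows from the rest.

Throughout, $R$ is a complete discrete valuation ring over $\CC$ with algebraically closed residue field, and $K$ is its fraction field. Every discrete valuation ring over $\CC$ is dominated by such a ring. By a \emph{model} of a smooth $m$-pointed curve $C_K$ we mean a family of semistable curves over $R$ with generic fiber $C_K$ and with no tail in the central fiber.

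\begin{prop}[\cite{DM,Knu}]\label{prop-curves}\leavevmode
\begin{enumerate}
\item Stable curves form a proper Deligne-Mumford stack $\Mbar$, and the stabilization $\rho:C\to\bar C$ exists in families. On a stable curve, $(\olog)^N$ is very ample and has no $H^1$ for $N\ge3$. For families of semistable curves, $\rho^*\olog_{\bar C}=\olog_C$.
\item Let $\rho:C\to C'$ contract some exceptional components of a semistable curve. Then $\rho^*\olog_{C'}=\olog_C$ and $R\rho_*\cO_C=\cO_{C'}$. A line bundle of degree zero on every contracted component is a pull-back from $C'$.
\item After an extension of $R$, the curve $C_K$ has a unique stable model. Its minimal resolution $X$ is a model, and the models of $C_K$ correspond bijectively to the sets of bridges of the central fiber $X_0$, by contraction. For each such contraction $\phi:X\to\cC$ we have $\phi_*\cO_X=\cO_\cC$, and a line bundle of degree zero on every contracted bridge is a pull-back from $\cC$.
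\end{enumerate}
\end{prop}

To recall how (3) arises, note that resolving a singular point $uv=t^k$ of a model inserts a chain of bridges. Bridges on a regular model are $(-2)$-curves, so $X$ is the minimal resolution of every model. To contract a set of bridges, one adds a marked section through each of the others and stabilizes. For the descent of line bundles, see also \cite[Theorem 3.1]{EP}.

Finally, the valuative criteria may be tested on a dense open substack.

\begin{prop}[{\cite[Tags 0E95 and 0CQM]{Stacks}}]\label{prop-val}
Let $\mathfrak Y$ be an algebraic stack of finite type over $\CC$ with separated quasi-compact diagonal, and let $\mathfrak U\subset\mathfrak Y$ be open and dense. Then $\mathfrak Y$ is separated and proper if the following hold for every $R$ and every $\xi\in\mathfrak U(K)$, possibly after an extension of $R$.
\begin{enumerate}
\item Any two extensions of $\xi$ to $\mathfrak Y(R)$ are isomorphic by an isomorphism which is the identity on $\xi$.
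\item There is an extension of $\xi$ to $\mathfrak Y(R)$.
\end{enumerate}
\end{prop}

Extending the valuation ring is harmless in (1), because the isomorphism is unique and therefore descends.

\section{Stable pairs on nodal curves and their limits}\label{sec3}

In this section we prove that a pair on the generic fiber of a regular model has exactly one stable limit.

\subsection{Stability in terms of subcurves}
Fix $\delta>0$. For a coherent sheaf $F$ on a semistable curve $C$, define $r(F)$ by $\chi(F\otimes(\olog_C)^t)=r(F)t+\chi(F)$, and put
\[
\beta(F)=\chi(F)-\mu\, r(F),\qquad \mu=\frac{d-g+1+\delta}{r}.
\]
The function $\beta$ is additive in exact sequences, and on sheaves of finite length it is the length. The hypothesis $d+\delta\ge g-1$ says that $\mu\ge0$.

A \emph{pair} $(F,x)$ is a coherent sheaf $F$ with $r(F)=r$ and $\chi(F)=d-g+1$, together with a map $x:\cO_C^{\oplus n}\to F$. Thus $\beta(F)=-\delta$. For a subsheaf $S\subset F$, set $\theta(S)=1$ if $S$ contains the image of $x$, and $\theta(S)=0$ otherwise.

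\begin{defi}[{\cite{LP}, \cite[Definition 4.3]{CK}}]\label{def-LP}
A pair $(F,x)$ on a stable curve is \emph{$\delta$-semistable} if $x\neq0$, $F$ is pure, and every subsheaf $0\ne S\subsetneq F$ satisfies
\[
\frac{\chi(S)+\theta(S)\delta}{r(S)}\le\mu,\quad\text{that is,}\quad \beta(S)+\theta(S)\delta\le0.
\]
It is \emph{$\delta$-stable} if all these inequalities are strict.
\end{defi}

\begin{defi}
A pair $(F,x)$ on a semistable curve is \emph{$\delta^+$-stable} if
\begin{itemize}
\item[(S1)] $\beta(S)\le0$ for every subsheaf $S\subset F$;
\item[(S2)] $\beta(S)<-\delta$ for every subsheaf $S\subsetneq F$ with $\theta(S)=1$.
\end{itemize}
\end{defi}

Condition (S1) forces $F$ to be pure, and (S2) applied to $S=0$ forces $x\ne0$. Hence, on a stable curve,
\begin{equation}\label{eq-between}
\delta\text{-stable}\ \Longrightarrow\ \delta^+\text{-stable}\ \Longrightarrow\ \delta\text{-semistable}.
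\end{equation}

A \emph{subcurve} $Y\subset C$ is a nonempty union of components, possibly disconnected or equal to $C$. Let $Y^c$ be the union of the other components and let $k_Y=\#(Y\cap Y^c)$.

\begin{lemm}\label{lem-num}
Let $L$ be a line bundle of degree $d$ on a semistable curve $C$. A pair $(L,x)$ is $\delta^+$-stable if and only if
\begin{itemize}
\item[(N1)] $\beta(L|_Y)\le k_Y$ for every subcurve $Y$;
\item[(N2)] $\beta(L|_Y)>0$ for every subcurve $Y$ with $x|_Y=0$.
\end{itemize}
If this is the case and $\mu\ge0$, then $L$ is nef.
\end{lemm}

\begin{proof}
A subsheaf $S\subset L$ with support $Y$ (empty if $S=0$) has finite colength in
\[ S_Y=\ker(L\to L|_{Y^c})\cong L|_Y(-Y\cap Y^c). \]
So $\beta(S)\le\beta(S_Y)$, with equality only for $S=S_Y$. It is therefore enough to test (S1) and (S2) on the sheaves $S_Y\ne L$. We have
\[ \beta(S_Y)=\beta(L|_Y)-k_Y=-\delta-\beta(L|_{Y^c}), \]
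and $\theta(S_Y)=1$ exactly when $x|_{Y^c}=0$. This gives the equivalence.

For the last claim we argue as in \cite[Lemma 5.12]{CK}. If $L$ had negative degree on a component $B$, then $x|_B=0$ and $\beta(L|_B)\le\chi(L|_B)\le0$, contrary to (N2).
\end{proof}

The next lemma is the analogue for $\delta^+$-stability of \cite[Lemma 5.3]{CK} and \cite[Theorem 4.1]{EP}.

\begin{lemm}\label{lem-con}
Let $\rho:C\to C'$ contract some exceptional components of a semistable curve, and let $(L,x)$ be a pair on $C$ with $L$ a nef line bundle. Then $R^1\rho_*L=0$, so that $(\rho_*L,\rho_*x)$ is a pair. It is $\delta^+$-stable if and only if $(L,x)$ is.
\end{lemm}

\begin{proof}
By Proposition \ref{prop-curves}(2), near a contracted chain we have $L\cong\cO(D)$ for any effective divisor $D$ of smooth points with the same degrees as $L$ on the chain. Moving $D$ shows that $\rho^*\rho_*L\to L$ is onto. Since $R^1\rho_*\cO_C=0$ and the fibers have dimension at most one, $R^1\rho_*$ vanishes on every quotient of a pull-back, and in particular on $L$. For any coherent sheaf $S$ on $C$, the projection formula gives
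\[ \beta(S)=\beta(\rho_*S)-\mathrm{length}\,R^1\rho_*S. \]

Suppose that $(\rho_*L,\rho_*x)$ is $\delta^+$-stable, and let $S\subsetneq L$. Then
\begin{equation}\label{eq-down}
\beta(S)\le\beta(\rho_*S),\qquad \theta(S)=\theta(\rho_*S),\qquad \rho_*S\ne\rho_*L,
\end{equation}
the last because $\rho_*L$ generates $L$. So $S$ satisfies (S1) and (S2).

Conversely, suppose that $(L,x)$ is $\delta^+$-stable, and let $S'\subsetneq\rho_*L$. Let $S$ be the image of $\rho^*S'$ in $L$. Then $R^1\rho_*S=0$ and $S'$ has finite colength in $\rho_*S$, so
\begin{equation}\label{eq-up}
\beta(S')\le\beta(S),\qquad \theta(S')\le\theta(S).
\end{equation}
The first inequality is strict if $S=L$. Hence $S'$ satisfies (S1) and (S2).
\end{proof}

\subsection{The stable limit}
The following proposition takes the place of the GIT construction.

\begin{prop}\label{prop-key}
Let $X$ be a regular model of a smooth curve $C_K$. Let $L_K$ be a line bundle of degree $d$ on $C_K$ and $0\ne x_K\in H^0(L_K)^{\oplus n}$. Among the extensions of $(L_K,x_K)$ to a line bundle with $n$ sections on $X$, exactly one has $\delta^+$-stable restriction to $X_0$.
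\end{prop}

\begin{proof}
Let $B_v$ be the components of $X_0$. Since $X$ is regular, $L_K$ extends to a line bundle on $X$, and the extensions differ by vertical divisors $Z=\sum z_vB_v$. Let $L$ be the extension in which $x_K$ has neither a zero nor a pole along any $B_v$. The extensions of $(L_K,x_K)$ are then the pairs $(L(Z),x)$ with $Z\ge0$. As a section of $L(Z)^{\oplus n}$, $x$ vanishes on a subcurve $Y\subset X_0$ exactly when $Y\le Z$.

With $\omega=\omega_{X/R}$ and $\olog=\olog_{X/R}$, put
\[ q(Z)=\tfrac12Z^2+\bigl(L-\tfrac12\omega-\mu\,\olog\bigr)\cdot Z. \]
For a subcurve $Y$ we have $Y^2=-k_Y$, and $\chi(\cO_Y)=-\frac12Y\cdot(Y+\omega)$ by adjunction. Therefore
\begin{equation}\label{eq-beta}
\beta(L(Z)|_Y)=(L+Z)\cdot Y-\tfrac12Y\cdot(Y+\omega)-\mu\,\olog\cdot Y,
\end{equation}
and expanding $q$ gives
\begin{align}
q(Z+Y)-q(Z)&=\beta(L(Z)|_Y)-k_Y,\label{eq-plus}\\
q(Z)-q(Z-Y)&=\beta(L(Z)|_Y).\label{eq-minus}
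\end{align}

\emph{Existence.} Taking $Y=X_0$ in \eqref{eq-plus} gives $q(Z+X_0)=q(Z)-\delta$. So in maximizing $q$ over $Z\ge0$ we may assume that some $z_v$ is zero. Now
\[ Z^2=-\sum(z_v-z_w)^2, \]
where the sum runs over the nodes of $X_0$, and $B_v,B_w$ are the components through the node. As $X_0$ is connected, this form is negative definite on each of the sublattices $z_v=0$. Hence $q$ attains a maximum on the effective vertical divisors.

Choose a maximizer $Z$ with $\sum z_v$ as small as possible. Then $q(Z+Y)\le q(Z)$ for every subcurve $Y$, and $q(Z-Y)<q(Z)$ for every subcurve $Y\le Z$. By \eqref{eq-plus} and \eqref{eq-minus}, these are the conditions (N1) and (N2) for $(L(Z),x)|_{X_0}$.

\emph{Uniqueness.} Suppose that $Z\ne Z'$ both give $\delta^+$-stable pairs. After exchanging them if necessary, the largest coefficient $c$ of $Z'-Z$ is positive. Let $Y$ be the union of the components with coefficient $c$. Then $Y\le Z'$, and
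\[ (Z'-Z)\cdot Y=(Z'-Z-cX_0)\cdot Y\le-k_Y, \]
because $Z'-Z-cX_0$ has coefficients $0$ on $Y$ and at most $-1$ on $Y^c$. Using (N2) for $Z'$, then \eqref{eq-beta}, and then (N1) for $Z$, we obtain the contradiction
\[ 0<\beta(L(Z')|_Y)\le\beta(L(Z)|_Y)-k_Y\le0.\qedhere \]
\end{proof}

\section{The moduli stack of $\delta$-stable quasi-maps}\label{sec4}

In this section we prove Theorem \ref{main}. From now on we assume $d+\delta\ge g-1$, that is, $\mu\ge0$.

\subsection{Stability conditions for quasi-maps}

\begin{defi}[{\cite[Sections 1.3.2 and 5.1]{CK}}]\label{def-CK}
A quasi-map $(C,L,x)$ is \emph{$\delta$-stable} (resp.\ \emph{$\delta$-semistable}) if
\begin{enumerate}
\item $\olog_C\otimes L^\epsilon$ is ample for every $\epsilon>0$;
\item the direct image $(\bar L,\bar x)$ of $(L,x)$ under the stabilization $\rho:C\to\bar C$ is a $\delta$-stable (resp.\ $\delta$-semistable) pair.
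\end{enumerate}
The $\delta$-semistable quasi-maps form the substack $\fQ^\delta\subset\fQ$. The number $\delta$ is \emph{general} if all of them are $\delta$-stable.
\end{defi}

Condition (1) means that $C$ is semistable, $L$ is nef and $\olog_C\otimes L$ is ample.

\begin{rema}
In \cite[Definition 5.2]{CK}, condition (2) is also given a second form, on $C$ itself, using a polarization $\olog_C\otimes A^\epsilon$ with $\epsilon$ small. (Generality refers to the pair on $\bar C$, as in the proof of \cite[Lemma 5.9]{CK}.) For general $\delta$ the two forms define the same stack.

Indeed, if $(L,x)$ is semistable in the second sense, letting $\epsilon\to0$ gives $\beta(S)+\theta(S)\delta\le0$ for all $S\subset L$. Then $(\bar L,\bar x)$ is semistable by \eqref{eq-up}. Conversely, let $(\bar L,\bar x)$ be stable, and let $S$ be one of the finitely many sheaves $S_Y\neq0,L$. If $\rho_*S\ne0$, then $\beta(S)+\theta(S)\delta<0$ by \eqref{eq-down}, and this survives a small change of polarization. If $\rho_*S=0$, then $\theta(S)=0$ and $\chi(S)\le0\le\chi(L)+\delta$, so $S$ does not destabilize for any polarization.
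\end{rema}

\begin{defi}
A quasi-map $(C,L,x)$ is \emph{$\delta^+$-stable} if $C$ is semistable, $\olog_C\otimes L$ is ample, and $(L,x)$ is a $\delta^+$-stable pair on $C$. These quasi-maps form the substack $\Qp=\Qp_d\subset\fQ_d$.
\end{defi}

For such a quasi-map, $L$ is nef by Lemma \ref{lem-num}. Moreover $C$ has no tail, since a tail $E$ would have $\beta(L|_E)=\deg L|_E+1\ge2>k_E$, contrary to (N1).

By Lemma \ref{lem-con}, the implications \eqref{eq-between} hold for quasi-maps as well. Thus $\fQ^\delta=\Qp$ when $\delta$ is general, and Theorem \ref{main} is a consequence of the following.

\begin{theo}\label{thm-plus}
For every $\delta>0$ with $d+\delta\ge g-1$, the substack $\Qp$ is open in $\fQ$. It is a Deligne-Mumford stack which is of finite type, separated and proper over $\CC$.
\end{theo}

\subsection{Proof of Theorem \ref{thm-plus}}
We begin with openness, for which we use the usual Quot scheme argument.

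\begin{lemm}\label{lem-open}
The substack $\Qp$ is open in $\fQ$ and of finite type.
\end{lemm}

\begin{proof}
The conditions that $C$ be semistable and that $H=\olog_C\otimes L$ be ample are open. As $H$ has degree $r+d$, they allow only finitely many dual graphs and multidegrees. So they define an open substack of finite type.

Consider a family in this substack over a scheme $T$ of finite type. The sheaves $L|_Y$, for subcurves $Y$ of the geometric fibers, have finitely many Hilbert polynomials with respect to $H$. The relative Quot scheme of quotients $L/S$ with these polynomials is proper over $T$. On it $\beta(S)$ is locally constant and $\theta(S)=1$ is a closed condition, so the locus where $S$ violates (S1) or (S2) is closed. By the proof of Lemma \ref{lem-num}, its image in $T$ is the set of fibers which are not $\delta^+$-stable.
\end{proof}

Next we treat large degrees.

\begin{prop}\label{prop-large}
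Theorem \ref{thm-plus} holds when $\mu>g+\delta$. In this case $\Qp$ is smooth.
\end{prop}

\begin{proof}
We claim that $H^1(C,L)=0$ at every point of $\Qp$. Otherwise Lemma \ref{lem-con} and Serre duality give a nonzero map $\bar L\to\omega_{\bar C}$. Its image $I$ has $r(I)\ge1$ and $\chi(I)\le h^0(\omega_{\bar C})=g$. Applying (S1) to its kernel gives $\beta(I)\ge-\delta$. Hence
\[ \mu\le\mu\,r(I)\le\chi(I)+\delta\le g+\delta, \]
which is excluded. So $\Qp$ is open in a vector bundle over an open substack of $\fP$. It is therefore smooth over $\fM_{g,m}$, and the open locus $\mathfrak U$ where $C$ is smooth is dense.

We apply Proposition \ref{prop-val}. Let $(C_K,L_K,x_K)\in\mathfrak U(K)$. After extending $R$, let $X$ be the regular model from Proposition \ref{prop-curves}(3), and let $(L,x)$ be the extension to $X$ given by Proposition \ref{prop-key}.

For separatedness, let $(\cC,\cL,y)\in\Qp(R)$ be any extension. Its central fiber has no tail, so $\cC$ is a model and there is a contraction $\phi:X\to\cC$. By Lemma \ref{lem-con}, $(\phi^*\cL,\phi^*y)$ is $\delta^+$-stable on $X_0$, so it equals $(L,x)$ as an extension of $(L_K,x_K)$. Since $\olog\otimes\cL$ is ample, $\phi$ contracts precisely the bridges on which $L$ has degree zero. This determines $\cC$, and $(\cL,y)=(\phi_*L,\phi_*x)$.

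For properness, note that $L|_{X_0}$ is nef by Lemma \ref{lem-num}. Let $\phi:X\to\cC$ contract the bridges on which $L$ has degree zero. Then $(L,x)=(\phi^*\cL,\phi^*y)$ for a line bundle $\cL$ on $\cC$ with sections $y$, and $\olog\otimes\cL$ is ample. By Lemma \ref{lem-con}, $(\cC,\cL,y)\in\Qp(R)$.

Finally, the automorphism group of a point $(C,L,x)$ is proper, because $\Qp$ is separated. It is also affine, because it acts faithfully on the sections of a very ample power of $\olog_C\otimes L$. (An automorphism acting trivially is the identity on $C$, so it is a scalar on $L$, and this scalar fixes $x\ne0$.) The group is therefore finite, and it is reduced since the characteristic is zero. So $\Qp$ is Deligne-Mumford.
\end{proof}

It remains to reduce the general case to this one. Choose $N\ge3$ with $\mu+N>g+\delta$, and put $d'=d+Nr$. In degree $d'$ the constant $\mu$ becomes $\mu+N$, so $\Qp_{d'}$ is a proper Deligne-Mumford stack. In particular it is proper over $\Mbar$.

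On a given stable curve, $(\olog)^N$ has a section which vanishes at no node and on no component. Since $H^1=0$, this section extends to nearby curves, where it keeps these properties. So $\Mbar$ has an \'etale cover by schemes $U$ whose universal curves carry a section $s$ of $(\olog)^N$ with these properties on every fiber. If $C$ is a semistable curve without tails which stabilizes to one of these fibers, then its bridges map to nodes. Hence the pull-back of $s$ to $C$, again written $s$, vanishes on no component.

For such $C$, a quasi-map $(C,L,x)$ of degree $d$ is $\delta^+$-stable if and only if
\[ (C,L',x')=\bigl(C,\ L\otimes(\olog_C)^N,\ sx\bigr) \]
is $\delta^+$-stable in degree $d'$. Indeed, $x$ and $x'$ vanish on the same subcurves, and
\[ \chi(L'|_Y)-(\mu+N)\,r(L'|_Y)=\chi(L|_Y)-\mu\,r(L|_Y), \]
so (N1) and (N2) are the same for both. When they hold, $L$ and $L'$ are nef by Lemma \ref{lem-num}. Both ampleness conditions then say that $L$ has positive degree on every bridge. We obtain a morphism over $U$,
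\[ \iota:\Qp_d\times_{\Mbar}U\longrightarrow\Qp_{d'}\times_{\Mbar}U. \]

This morphism is a closed immersion. To see it, take a family $(\pi:\cC\to T,\cL',x')$ in the target. The zero scheme $D\subset\cC$ of $s$ is a relative effective Cartier divisor, so it is finite and flat over $T$. We can write $x'=sx$ if and only if $x'|_D=0$, and $x$ is then unique. Thus $\iota$ identifies its source with the zero locus of the section $x'|_D$ of the vector bundle $\pi_*(\cL'|_D)^{\oplus n}$.

It follows that $\Qp_d\times_{\Mbar}U$ is Deligne-Mumford, and separated and proper over $U$. These properties are \'etale local on $\Mbar$, which is itself a proper Deligne-Mumford stack. Together with Lemma \ref{lem-open}, this proves Theorem \ref{thm-plus}, and hence Theorem \ref{main}. \qed

\subsection{Quasi-maps with $p$-fields}
For completeness we derive the consequence used to define invariants of the quintic. Here we follow the line of argument of \cite[Theorem 5.13]{CK}.

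Let $n=5$ and let $\delta$ be general. Let $\fX^\delta$ be the stack of quadruples $(C,L,x,p)$ with $(C,L,x)\in\fQ^\delta$ and $p\in H^0(L^{-5}\otimes\omega_C)$. By Theorem \ref{thm-CL} it is an affine cone over $\fQ^\delta$, so it is a separated Deligne-Mumford stack of finite type. The cosection of Chang and Li \cite{CL} is given by
\[
\sigma(\dot x,\dot p)=\dot p\sum x_i^5+5p\sum x_i^4\dot x_i\in H^1(\omega_C)
\]
for $\dot x\in H^1(L)^{\oplus5}$ and $\dot p\in H^1(L^{-5}\otimes\omega_C)$. The localized virtual cycle of \cite{KL} is supported on the closed locus $D(\sigma)\subset\fX^\delta$ where this linear form is zero.

\begin{coro}
If $g=0$ or $d+\delta\ge3(g-1)+m$, then $D(\sigma)$ is separated and proper.
\end{coro}

\begin{proof}
By Theorem \ref{main}, it suffices to show that $p=0$ at every point of $D(\sigma)$. If $g=0$, then $H^0(L^{-5}\otimes\omega_C)=H^1(L^5)^\vee=0$ because $L$ is nef.

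In the other case $\mu\ge1$. By Serre duality, $px_i^4=0$ for all $i$, so $p$ vanishes on every component on which $x$ does not. Let $B$ be a component with $x|_B=0$, and let $a=\deg L|_B$ and $b=\deg\olog_C|_B$. By (N2) we have $a+1\ge\chi(L|_B)>b$, so $a\ge b$. Ampleness gives $a+b>0$, so $a>0$. Thus $5a>b\ge\deg\omega_C|_B$, and $p|_B=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} M. Baker and S. Norine, \emph{Riemann-Roch and Abel-Jacobi theory on a finite graph}, Adv. Math. \textbf{215} (2007), 766--788.

\bibitem{BS} M. Baker and F. Shokrieh, \emph{Chip-firing games, potential theory on graphs, and spanning trees}, J. Combin. Theory Ser. A \textbf{120} (2013), 164--182; arXiv:1107.1313.

\bibitem{BF} K. Behrend and B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. \textbf{128} (1997), 45--88.

\bibitem{Bra} S. Bradlow, \emph{Special metrics and stability for holomorphic bundles with global sections}, J. Differential Geom. \textbf{33} (1991), 169--213.

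\bibitem{CL} H.-L. Chang and J. Li, \emph{Gromov-Witten invariants of stable maps with fields}, Int. Math. Res. Not. (2012), no. 18, 4163--4217; arXiv:1101.0914.

\bibitem{CK} J. Choi and Y.-H. Kiem, \emph{A new method toward the Landau-Ginzburg/Calabi-Yau correspondence via quasi-maps}, arXiv:1103.0833.

\bibitem{CFK} I. Ciocan-Fontanine and B. Kim, \emph{Quasimap wall-crossings and mirror symmetry}, Publ. Math. IH\'ES \textbf{131} (2020), 201--260; arXiv:1611.05023.

\bibitem{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem{Est} E. Esteves, \emph{Compactifying the relative Jacobian over families of reduced curves}, Trans. Amer. Math. Soc. \textbf{353} (2001), 3045--3095.

\bibitem{EP} E. Esteves and M. Pacini, \emph{Semistable modifications of families of curves and compactified Jacobians}, Ark. Mat. \textbf{54} (2016), 55--83; arXiv:1406.1239.

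\bibitem{KL} Y.-H. Kiem and J. Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. \textbf{26} (2013), 1025--1050.

\bibitem{Knu} F. Knudsen, \emph{The projectivity of the moduli space of stable curves, II}, Math. Scand. \textbf{52} (1983), 161--199.

\bibitem{Lan} S. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. \textbf{101} (1975), 88--110.

\bibitem{LP} J. Le Potier, \emph{Syst\`emes coh\'erents et structures de niveau}, Ast\'erisque \textbf{214} (1993).

\bibitem{MOP} A. Marian, D. Oprea and R. Pandharipande, \emph{The moduli space of stable quotients}, Geom. Topol. \textbf{15} (2011), 1651--1706.

\bibitem{OS} T. Oda and C. S. Seshadri, \emph{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. \textbf{253} (1979), 1--90.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, https://stacks.math.columbia.edu.

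\bibitem{Wit} E. Witten, \emph{Phases of $N=2$ theories in two dimensions}, Nuclear Phys. B \textbf{403} (1993), 159--222.

\end{thebibliography}

\end{document}
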